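\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Substitution and Optimal $\chi$-Bounding Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{restated}{Theorem \ref{sandwich}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given a function $f$, let $f^*$ be the best $\chi$-bounding function that is valid for the closure under substitution of every class $\chi$-bounded by $f$. Chudnovsky, Penev, Scott and Trotignon proved that $f^*$ is finite, and that it is at most polynomial (respectively: exponential) when $f$ is. We give an explicit recurrence that bounds $f^*$ for every $f$, and we show that it is best possible up to changing each value $f(k)$ by $2k+1$. If $f(n)\geq 2n+2$ for $n\geq2$, and $f$ is superpolynomial with $\log f(n)$ convex in $\log n$, then $f^*(n)=C+\sum_{k=2}^n(f(k)-1)$ for some constant $C$ and all large $n$. The same formula holds for some polynomials. For $f(n)=n^A$, we determine the degree of $f^*$ up to an error of $O(2^{-A})$. Furthermore, our upper bounds require $\chi\leq f(\omega)$ only of graphs with no proper homogeneous set and no clique cutset. In particular, a hereditary class is polynomially $\chi$-bounded as soon as these members of it satisfy a polynomial bound.
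\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and $\chi(G)$ and $\omega(G)$ stand for the chromatic number and the clique number of a graph $G$. A class $\mathcal G$ is {\em $\chi$-bounded by} a function $f$ if $\chi(H)\leq f(\omega(H))$ for every non-empty induced subgraph $H$ of a member of $\mathcal G$. We write $\mathcal G_f$ for the largest such class, and $\mathcal G_f^*$ for its closure under substitution, and we set
\[
f^*(n)=\sup\{\chi(G)\mid G\in\mathcal G_f^*,\ \omega(G)\leq n\}.
\]
Thus, $f^*$ is the best bound that can be guaranteed after substitution when only $f$ is known. For instance, substitution preserves perfection \cite{lovasz}, and so $f^*=f$ when $f$ is the identity.

Chudnovsky, Penev, Scott and Trotignon \cite{cpst} proved that $f^*(n)\leq f(n)^n$ for every non-decreasing $f$. They improved this to $n^{3A+11}$ for $f(n)=n^A$, and to $f(n)n^{\log_2n}$ for supermultiplicative $f$, such as $f(n)=2^{c(n-1)}$. They also showed that gluing along a clique may be allowed at no further cost. The polynomial case has since been applied to graphs of bounded clique-width \cite{bp} and of bounded twin-width \cite{bt}. In the latter paper, Bourneuf and Thomass\'e lowered the exponent to $2A+3$ and asked for the best bounds. Constant functions $f$ were studied by Pham and Trotignon \cite{pt}.

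We address this question for all rates of growth at once. Suppose that $f$ is non-decreasing and integer-valued, with $f(1)=1$, and set $d_k=f(k)-f(k-1)$. Define $R_f(0)=0$, $R_f(1)=1$, and for $n\geq2$,
\begin{equation}\label{rec}
R_f(n)=\max_{1\leq m\leq n/2}\Big\{R_f(n-m)+\sum_{k=2}^n d_k\,R_f\big(\min\{m,\lfloor n/k\rfloor\}\big)\Big\}.
\end{equation}

In section \ref{sec:upper}, we prove that $f^*\leq R_f$. In fact, we obtain $\chi(G)\leq R_f(\omega(G))$ under a weaker hypothesis: the bound $f$ is required only of those induced subgraphs of $G$ that have no proper homogeneous set and no clique cutset (see Theorem \ref{upper}). The polynomial bounds of \cite{bt,cpst} require it of all induced subgraphs of these graphs as well.

In section \ref{sec:lower}, we show that (\ref{rec}) is nearly the truth:
\[
R_h\leq f^*\leq R_f\qquad\text{whenever $h(k)+2k+1\leq f(k)$ for all $k\geq2$}
\]
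(see Theorem \ref{sandwich}). For this we need graphs of large chromatic number whose induced subgraphs of small clique number are easy to color. Such graphs were found by Carbonero, Hompe, Moore and Spirkl \cite{chms}, by Bria\'nski, Davies and Walczak \cite{bdw}, and by Gir\~ao et al.\ \cite{girao}; in \cite{bdw}, the induced subgraphs of smaller clique number $k$ are $\binom{3k+1}{3}$-colorable. We use a different construction, which has a linear error term and lets us prescribe where the cliques lie.

In section \ref{sec:growth}, we solve the recurrence. For $f(n)=n^A$, we locate the degree of $f^*$ in an explicit interval of length $O(2^{-A})$ (see Corollary \ref{powers}). Now assume that $f(n)\geq2n+2$ for all $n\geq2$. With no further hypothesis, we determine $f^*(n)$ up to a factor of $n^2$ (see Proposition \ref{general}). For all superpolynomial $f$ of regular growth, we show that there is a constant $C$ such that
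\[
f^*(n)=C+\sum_{k=2}^n\big(f(k)-1\big)\qquad\text{for all large $n$}
\]
(see Theorem \ref{convex}). In some cases we find every value of $f^*$. For example, if $f(n)=c^{n-1}$ for an integer $c\geq6$, then $f^*(n)=\frac{c^n-1}{c-1}-n+1$ (see Corollary \ref{examples}). So the factor $n^{\log_2n}$ from \cite{cpst} can be replaced by $\frac{c}{c-1}$ here, and by no smaller constant.

Section \ref{sec:questions} shows that $f^*=R_f$ does not hold in general, and describes the cases that we leave unresolved.

\subsection{Definitions and Notation}

We write $V_G$ for the vertex set of a graph $G$, and $[N]$ for $\{1,\dots,N\}$. A function $f:\mathbb Z^+\to\mathbb Z^+$ is {\em admissible} if it is non-decreasing, $f(1)=1$, and $f(2)\geq2$. (For a class that contains a graph with an edge, any non-decreasing $\chi$-bounding function can be made admissible by rounding down and resetting $f(1)$.) An admissible function $f$ is {\em ample} if $f(k)\geq2k+2$ for all $k\geq2$.

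To {\em substitute} a non-empty graph $H$ for a vertex $v$ of $G$ is to replace $v$ by a copy of $H$, all of whose vertices are made adjacent to the neighbors of $v$. A graph is obtained from $G_1$ and $G_2$ by {\em gluing along a clique} if it is their union and $V_{G_1}\cap V_{G_2}$ is a (possibly empty) clique of both. A set $X\subseteq V_G$ is a {\em proper homogeneous set} if $2\leq|X|<|V_G|$ and each vertex outside $X$ is adjacent to all of $X$ or to none of it. A {\em clique cutset} is a (possibly empty) clique whose removal leaves a disconnected graph. A non-empty graph is {\em basic} if it has no proper homogeneous set and no clique cutset.

We denote by $\mathcal B_f$ the class of graphs all of whose basic induced subgraphs $H$ satisfy $\chi(H)\leq f(\omega(H))$. If $G$ arises from two graphs by substitution or by gluing along a clique, then each basic induced subgraph of $G$ is isomorphic to an induced subgraph of one of the two. Hence $\mathcal B_f$ is closed under both operations, and $\mathcal G_f^*\subseteq\mathcal B_f$.

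Given non-negative integers $p(v)$ for $v\in V_G$, a {\em $p$-coloring} of $G$ gives each vertex $v$ a set of $p(v)$ colors, so that adjacent vertices get disjoint sets. The least number of colors in a $p$-coloring is denoted by $\chi(G,p)$. When vertices carry weights, the {\em weight} of a clique is the sum of the weights of its vertices.

\section{An upper bound}\label{sec:upper}

Fix an admissible function $f$, and set $R=R_f$ and $u_i=R(i)-R(i-1)$. Taking $m=1$ in (\ref{rec}) gives
\begin{equation}\label{step}
R(n)\geq R(n-1)+f(n)-1\qquad(n\geq2),
\end{equation}
and so every $u_i$ is positive. Next, if $g(0)=0$ and $1\leq m\leq n/2$, then
\begin{equation}\label{layers}
\sum_{k=2}^nd_k\,g\big(\min\{m,\lfloor n/k\rfloor\}\big)=\sum_{i=1}^m\big(g(i)-g(i-1)\big)\big(f(\lfloor n/i\rfloor)-1\big),
\end{equation}
because both sides are the sum of $d_k(g(i)-g(i-1))$ over all $i\in[m]$ and $k\geq2$ with $ik\leq n$. For $0\leq t\leq n/2$, set
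\[
\Psi(n,t)=R(n)-\sum_{i=1}^tu_if(\lfloor n/i\rfloor).
\]
Using (\ref{rec}) and (\ref{layers}) with $m=t$ on the left, and $f\geq1$ on the right, we get
\begin{equation}\label{psi}
0\leq R(n-t)-R(t)\leq\Psi(n,t)\leq R(n)-R(t).
\end{equation}

In the lemma below, a vertex of weight $w$ stands for a substituted graph of clique number $w$, which needs $R(w)$ colors and has already received $R(t)$ of them. The idea of exploiting the fact that heavy vertices span only small cliques comes from \cite{cpst}. The use of $p$-colorings to handle homogeneous sets and clique cutsets is standard (see \cite{bgs}). We decompose the graph afresh each time $t$ increases, so that $f$ is only ever applied to basic graphs.

\begin{lemma}\label{weighted}
Let $G\in\mathcal B_f$, let $n,t$ be integers with $0\leq t\leq n/2$, and let $w:V_G\to\{t,\dots,n-t\}$ be such that every clique has weight at most $n$. Set $p(v)=R(w(v))-R(t)$. Then $\chi(G,p)\leq\Psi(n,t)$.
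\end{lemma}
\begin{proof}
We use induction on $|V_G|$, and for fixed $|V_G|$, on $n-2t$. If $|V_G|\leq1$, then (\ref{psi}) gives the result. A vertex of weight $t$ needs no colors and may be deleted. If $G$ has a clique cutset, then $G$ is obtained by gluing two smaller graphs along a clique; we color each by induction, and permute the colors in one of them so that the two colorings agree on the clique. So we may assume that $|V_G|\geq2$, that $G$ has no clique cutset, and that all weights exceed $t$. In particular $G$ is connected, and so $t+1\leq w(v)\leq n-t-1$ for every vertex $v$.

Suppose that $G$ has a proper homogeneous set $X$, and let $n'$ be the largest weight of a clique of $G[X]$. We claim that $\chi(G[X],p)\leq R(n')-R(t)$. It suffices to check this for each component of $G[X]$, and it is clear for a one-vertex component. In any other component, all weights lie between $t$ and $n'-t$, and so by induction and (\ref{psi}), $\Psi(n',t)\leq R(n')-R(t)$ colors suffice. This proves the claim.

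Now delete all of $X$ except one vertex $x$, and give $x$ the weight $n'$. Every clique still has weight at most $n$, and $n'\leq n-t$ because $x$ has a neighbor outside $X$. By induction, this smaller graph has a coloring with $\Psi(n,t)$ colors in which $x$ gets $R(n')-R(t)$ colors. We use the colors of $x$ to color $G[X]$, and we are done.

There remains the case when $G$ is basic. Since $\omega(G)\leq\lfloor n/(t+1)\rfloor$, we can give $u_{t+1}$ colors to every vertex using $u_{t+1}f(\lfloor n/(t+1)\rfloor)=\Psi(n,t)-\Psi(n,t+1)$ colors in all. Each vertex $v$ then lacks $R(w(v))-R(t+1)$ colors. By the induction hypothesis applied with $t+1$, these can be supplied using $\Psi(n,t+1)$ new colors.
\end{proof}

\begin{theorem}\label{upper}
Let $f$ be admissible. Then $\mathcal B_f$ is $\chi$-bounded by $R_f$. In particular, $f^*\leq R_f$, and if a class is $\chi$-bounded by $f$, then its closure under substitution and gluing along a clique is $\chi$-bounded by $R_f$.
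\end{theorem}
\begin{proof}
Apply Lemma \ref{weighted} with $n=\omega(G)$, $t=0$, and all weights equal to $1$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The main purpose of this section is to establish the following converse.

\begin{theorem}\label{sandwich}
Let $f$ and $h$ be admissible functions with $h(k)+2k+1\leq f(k)$ for all $k\geq2$. Then $R_h\leq f^*\leq R_f$.
\end{theorem}

We will take a random hypergraph without short cycles and turn its hyperedges into cliques, as Ne\v set\v ril and R\"odl did in vertex Ramsey theory \cite{nr}. The hyperedges will come in several widely separated densities. Random constructions on many scales, in which small sets are sparse, go back to Pyber, R\"odl and Szemer\'edi \cite{prs}, and were used for coloring problems by Janzer, Steiner and Sudakov \cite{jss}.

\subsection{A random hypergraph}

Let $L_1,\dots,L_N$ be disjoint sets with union $V$. For $\sigma\subseteq[N]$, a {\em transversal of type $\sigma$} consists of one vertex from each $L_j$ with $j\in\sigma$. Given a set $\mathcal Q$ of transversals (called {\em hyperedges}), we denote by $\mathcal Q_i$ the set of those that meet $L_1\cup\dots\cup L_i$, and for $Z\subseteq V$, we set
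\[
W_i(Z)=\sum_{Q\in\mathcal Q_i}\max\{|Q\cap Z|-1,0\}.
\]
A {\em cycle of length $\ell$} consists of distinct vertices $v_1,\dots,v_\ell$ and distinct hyperedges $Q_1,\dots,Q_\ell$ with $v_j,v_{j+1}\in Q_j$ for all $j$ (indices modulo $\ell$).

\begin{lemma}\label{random}
Let $N\geq2$, let $\Delta$ be a family of subsets of $[N]$, each of size at least two, and let $0<\varepsilon_0\leq1$. Then there exist positive reals $\delta_1,\dots,\delta_N$ and $\varepsilon_N\leq\dots\leq\varepsilon_1\leq\varepsilon_0$, disjoint sets $L_1,\dots,L_N$ of the same size $M\geq1$, and a set $\mathcal Q$ of transversals with types in $\Delta$, such that the following hold for all $i\in[N]$:
\begin{itemize}
\item[(a)] $\mathcal Q$ has no cycle of length two or three;
\item[(b)] if $\sigma\in\Delta$ has least element $i$, and $Y_j\subseteq L_j$ has size at least $\varepsilon_{i-1}M$ for each $j\in\sigma$, then $\bigcup_{j\in\sigma}Y_j$ includes a hyperedge of type $\sigma$;
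\item[(c)] if $|Z|\leq\delta_iM$, then $W_i(Z)\leq\frac{13}{12}|Z|$;
\item[(d)] if $|Z|\leq N\varepsilon_iM$, then at most $\frac{\delta_i}{14N}M$ members of $\mathcal Q_i$ meet $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
For $i=1,\dots,N$ in turn, set
\[
D_i=8N\varepsilon_{i-1}^{-N},\quad C_i=2^ND_i,\quad\delta_i=(2Ne^{C_i+1})^{-12},\quad\gamma_i=\frac{\delta_i}{14N},
\]
and choose $0<\varepsilon_i\leq\varepsilon_{i-1}$ so small that $(eC_iN\varepsilon_i/\gamma_i)^{\gamma_i}\leq4^{-N}$. Let $M$ be large. For each $\sigma\in\Delta$, put each transversal of type $\sigma$ into $\mathcal Q$ with probability $D_{\min\sigma}M^{1-|\sigma|}$, all choices being independent. Since $D_1\leq\dots\leq D_N$, every non-empty $T\subseteq V$ satisfies
\begin{equation}\label{codegree}
\mathbb E\,|\{Q\in\mathcal Q_i\mid T\subseteq Q\}|\leq C_iM^{1-|T|}.
\end{equation}
Below, ``almost surely'' means with probability tending to $1$ as $M\to\infty$. We use the Chernoff bounds $\mathbb P(\xi\leq\mu/2)\leq e^{-\mu/8}$ and $\mathbb P(\xi\geq x)\leq(e\mu/x)^x$, valid for a sum $\xi$ of independent indicator variables with mean $\mu$.

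For given sets $Y_j$ as in (b), the expected number of hyperedges of type $\sigma$ in their union is at least $D_i\varepsilon_{i-1}^NM=8NM$. So there are more than $4NM$ of them, except with probability at most $e^{-NM}$. There are at most $2^{NM}$ possible unions, and so almost surely this holds for all of them.

For a given set $Z$ as in (d), the expected number of members of $\mathcal Q_i$ that meet $Z$ is at most $C_iN\varepsilon_iM$, by (\ref{codegree}). This number reaches $\gamma_iM$ with probability at most $4^{-NM}$. Hence (d) holds almost surely.

For (c), fix a set $Z$ of size $z$, where $1\leq z\leq\delta_iM$, and set $\lambda=M/z>1$. We use independence, group the transversals by their intersection with $Z$, and apply (\ref{codegree}), to obtain
\[
\mathbb E\,\lambda^{W_i(Z)}\leq\exp\Big(\sum_{a\geq2}\binom zaC_iM^{1-a}\lambda^{a-1}\Big)\leq\exp\Big(C_iz\sum_{a\geq2}\frac1{a!}\Big)\leq e^{C_iz}.
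\]
By Markov's inequality, the probability that some set of size $z$ violates (c) is at most
\[
\Big(\frac{eNM}z\Big)^ze^{C_iz}\Big(\frac zM\Big)^{13z/12}=\Big(Ne^{C_i+1}\Big(\frac zM\Big)^{1/12}\Big)^z.
\]
This is at most $2^{-z}$, and it tends to $0$ for each fixed $z$. So its sum over $z$ tends to $0$, and (c) holds almost surely.

Lastly, by (\ref{codegree}), the expected number of cycles of length $\ell$ is at most $(NM)^\ell(C_N/M)^\ell$, which does not depend on $M$. So almost surely there are fewer than $M$ cycles of length two or three. Fix an outcome with all these properties, and delete one hyperedge from each such cycle. Then (a)--(d) hold.
\end{proof}

\subsection{Base graphs}

\begin{lemma}\label{base}
Let $N$, $\Delta$ and $\varepsilon_0$ be as in Lemma \ref{random}. Then there is a graph $F$, whose vertex set is partitioned into stable sets $L_1,\dots,L_N$ of the same size $M\geq1$, such that:
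\begin{itemize}
\item[(i)] every clique with at least two vertices lies in $\bigcup_{j\in\sigma}L_j$ for some $\sigma\in\Delta$;
\item[(ii)] if $\{i,j\}\in\Delta$, then there is an edge between any sets $Y_i\subseteq L_i$ and $Y_j\subseteq L_j$ of size at least $\varepsilon_0M$;
\item[(iii)] if $k\geq2$ and $q\geq0$ are integers such that every subset of $\{2,\dots,N\}$ of size greater than $q$ includes a member of $\Delta$ of size $k+1$, then every induced subgraph of $F$ with clique number at most $k$ is $(q+k+2)$-colorable.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\mathcal Q$ from Lemma \ref{random}, and make two vertices adjacent if some hyperedge contains both. By (a), a common neighbor of two vertices of a hyperedge belongs to that hyperedge. So every clique with at least two vertices lies in a hyperedge, which gives (i). Further, (ii) follows from (b).

To prove (iii), let $X\subseteq V_F$ satisfy $\omega(F[X])\leq k$. For $i\in[N]$, set
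\[
X_i=X\cap L_i,\qquad J_i=\{j\mid i<j\leq N,\ |X_j|\geq\varepsilon_iM\}.
\]
If $J_i$ included a set $\sigma\in\Delta$ of size $k+1$, then since $\varepsilon_{\min\sigma-1}\leq\varepsilon_i$, (b) would give a clique of size $k+1$ in $X$. Hence $|J_i|\leq q$.

Let $Z_i$ be the union of the sets $X_j$ with $j>i$ and $j\notin J_i$, and let $E_i$ be the set of vertices of $X_i$ with a neighbor in $Z_i$. Each vertex of $E_i$ lies in a member of $\mathcal Q_i$ that meets $Z_i$, and no hyperedge contains two vertices of $E_i$. As $|Z_i|\leq N\varepsilon_iM$, (d) yields
\begin{equation}\label{exceptional}
|E_i|\leq\frac{\delta_i}{14N}M.
\end{equation}
Set $E=E_1\cup\dots\cup E_N$. For $i=N,\dots,1$ in turn, choose a color $c_i\in[q+1]$ different from all $c_j$ with $j\in J_i$, and give it to every vertex of $X_i\smallsetminus E_i$. If such a vertex has a neighbor in $X_j$ with $j>i$, then $j\in J_i$. So this is a proper coloring of $F[X\smallsetminus E]$.

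It now suffices to show that $F[E]$ is $(k+1)$-colorable. Suppose not. Then there is a non-empty set $Z\subseteq E$ such that $F[Z]$ has minimum degree at least $k+1\geq3$. Let every hyperedge $Q$ pay $1-1/|Q\cap Z|$ to each vertex of $Q\cap Z$; the members of $\mathcal Q_i$ pay $W_i(Z)$ in total. Fix $v\in Z$, and consider the hyperedges that contain $v$ and another vertex of $Z$. Each has at most $k$ vertices in $Z$. So either there are at least three of them, or there are exactly two, and one of these has at least three vertices in $Z$. In both cases, $v$ receives at least $\frac12+\frac23=\frac76$.

Let $i$ be the largest index such that $|Z\cap L_i|\geq|Z|/(14N)$. By (\ref{exceptional}), we have $|Z|\leq\delta_iM$. More than $\frac{13}{14}|Z|$ vertices of $Z$ lie in $L_1\cup\dots\cup L_i$, and they are paid by members of $\mathcal Q_i$ only. Hence $W_i(Z)>\frac76\cdot\frac{13}{14}|Z|=\frac{13}{12}|Z|$, contrary to (c).
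\end{proof}

\subsection{Substitution into the base graphs}

\begin{lemma}\label{transfer}
Let $f$ be admissible, let $N\geq2$, and let $n,w_1,\dots,w_N$ be positive integers with $w_i+w_j\leq n$ for all $i\neq j$. Let $a_k$ be the number of indices $j\geq2$ with $w_j>n/(k+1)$. If $f(k)\geq\min\{N,a_k+2k+2\}$ for all $k\geq2$, then
\[
f^*(n)\geq f^*(w_1)+\dots+f^*(w_N).
\]
\end{lemma}
\begin{proof}
Let $P$ be the sum on the right; it is finite by Theorem \ref{upper}. Apply Lemma \ref{base} with $\varepsilon_0=2^{-P}$, and with $\Delta$ the family of all $\sigma\subseteq[N]$ such that $|\sigma|\geq2$ and $\sum_{j\in\sigma}w_j\leq n$. Any $k+1$ indices $j$ with $w_j\leq n/(k+1)$ form a member of $\Delta$, and so (iii) applies with $q=a_k+k$. Since also $\chi(F)\leq N$, it follows that $F\in\mathcal G_f$.

For each $j$, choose $G_j\in\mathcal G_f^*$ with $\omega(G_j)\leq w_j$ and $\chi(G_j)=f^*(w_j)$, and substitute a copy of $G_j$ for every vertex of $L_j$. The resulting graph $G$ is in $\mathcal G_f^*$, and $\omega(G)\leq n$ by (i).

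Consider a proper coloring of $G$ with colors from $[P]$. For each $j$, there are a set $Y_j\subseteq L_j$ of size at least $2^{-P}M$ and a set $K_j\subseteq[P]$ such that the copy substituted for each vertex of $Y_j$ uses exactly the colors in $K_j$. Clearly, $|K_j|\geq f^*(w_j)$. Since $\Delta$ contains all pairs, (ii) shows that $K_1,\dots,K_N$ are pairwise disjoint. So all $P$ colors are used, and $\chi(G)\geq P$.
\end{proof}

We can now derive the theorem announced at the start of the section.

\begin{restated}
Let $f$ and $h$ be admissible functions with $h(k)+2k+1\leq f(k)$ for all $k\geq2$. Then $R_h\leq f^*\leq R_f$.
\end{restated}
\begin{proof}
The upper bound is part of Theorem \ref{upper}. Let $1\leq m\leq n/2$, and set $N=h(n)$ and $w_1=n-m$. Let the list $w_2,\dots,w_N$ consist of $h(\ell)-h(\ell-1)$ copies of $\min\{m,\lfloor n/\ell\rfloor\}$ for each $\ell\in\{2,\dots,n\}$. Any two of $w_1,\dots,w_N$ have sum at most $n$. Only the copies with $\ell\leq k$ can exceed $n/(k+1)$, and so $a_k\leq h(k)-1$. Thus Lemma \ref{transfer} applies, and
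\[
f^*(n)\geq f^*(n-m)+\sum_{\ell=2}^n\big(h(\ell)-h(\ell-1)\big)f^*\big(\min\{m,\lfloor n/\ell\rfloor\}\big).
\]
As $f^*(1)=1$, induction on $n$ gives $f^*\geq R_h$.
\end{proof}

To measure the gap between the two bounds, set $\theta(f)=\sup_{k\geq2}\frac{2k+1}{f(k)-1}$.

\begin{cor}\label{gap}
Let $f$ be admissible, with $\theta(f)<1$. Then $f^*(n)\geq n^{\log_2(1-\theta(f))}R_f(n)$ for all $n\geq1$.
\end{cor}
\begin{proof}
Set $\lambda=1-\theta(f)$ and $h(k)=1+\lceil\lambda(f(k)-1)\rceil$. Then $h$ satisfies the hypotheses of Theorem \ref{sandwich}, and so it is enough to prove by induction that $R_h(n)\geq\lambda^{\log_2n}R_f(n)$. Since $h-1\geq\lambda(f-1)$, identity (\ref{layers}), applied to both $h$ and $f$ with $g=R_h$, shows that for $1\leq m\leq n/2$,
\[
R_h(n)\geq R_h(n-m)+\lambda\sum_{k=2}^nd_k\,R_h\big(\min\{m,\lfloor n/k\rfloor\}\big).
\]
By induction, $R_h(n-m)\geq\lambda^{\log_2n}R_f(n-m)$, and $\lambda R_h(j)\geq\lambda^{\log_2n}R_f(j)$ for all $j\leq n/2$. Now maximize over $m$.
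\end{proof}

For two special choices of the weights, nothing at all is lost.

\begin{prop}\label{lossless}
Let $f$ be ample. Then $f^*(n)\geq f^*(n-1)+f(n)-1$ for all $n\geq2$, and $f^*(ab)\geq f(a)f^*(b)$ for all $a\geq2$ and $b\geq1$.
\end{prop}
\begin{proof}
For the first inequality, apply Lemma \ref{transfer} with $N=f(n)$ and weights $n-1,1,\dots,1$; we have $a_k=0$ for $k<n$, and $f(k)\geq N$ for $k\geq n$. For the second, take $n=ab$, $N=f(a)$, and all weights equal to $b$; we have $a_k=0$ for $k<a$, and $f(k)\geq N$ for $k\geq a$.
\end{proof}

\section{Optimal $\chi$-bounding functions}\label{sec:growth}

We start with an estimate that needs no assumption on the growth of $f$. Let $\hat f(n)$ be the maximum of $f(k_1)\cdots f(k_s)$ over all lists of positive integers with $k_1\cdots k_s\leq n$. Note that $\hat f(n)\leq f(n)^{\log_2n}$, and that $\hat f=f$ if $f$ is {\em supermultiplicative}, that is, if $f(a)f(b)\leq f(ab)$ for all $a,b$.

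\begin{prop}\label{general}
If $f$ is admissible, then $f^*(n)\leq R_f(n)\leq n^2\hat f(n)$. If $f$ is ample, then also $f^*(n)\geq\hat f(n)$.
\end{prop}
\begin{proof}
The lower bound follows by iterating the second part of Proposition \ref{lossless}. For the upper bound, we use induction on $n$. Let $m$ attain the maximum in (\ref{rec}), and set $x=m/n$ and $r=\lfloor n/m\rfloor\geq2$. The terms with $k\leq r$ add up to $(f(r)-1)R_f(m)\leq m^2\hat f(n)$. A term with $k>r$ is at most $f(k)R_f(\lfloor n/k\rfloor)\leq(n/k)^2\hat f(n)$. Hence
\[
R_f(n)\leq n^2\hat f(n)\Big((1-x)^2+x^2+\sum_{k>r}k^{-2}\Big).
\]
Since $\frac1{r+1}<x\leq\frac12$, we have $\sum_{k>r}k^{-2}\leq\frac2{2r+1}\leq\frac{2r}{(r+1)^2}\leq2x(1-x)$, and the result follows.
\end{proof}

\subsection{Polynomial growth}

Let $f$ be admissible and bounded by a polynomial. For $0<x\leq\frac12$ and $b\geq1$, set
\[
\Phi(x,b)=(1-x)^b+\sum_{k\geq2}d_k\min\{x,1/k\}^b.
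\]
Let $\beta(f)$ be the least $b\geq1$ such that $\Phi(1/r,b)\leq1$ for all integers $r\geq2$. To see that this exists, note that by partial summation,
\begin{align*}
\Phi(1/r,b)&=(1-1/r)^b+\sum_{k\geq r}(f(k)-1)\big(k^{-b}-(k+1)^{-b}\big)\\
&\leq(1-1/r)^b+\big(1-(1-1/r)^b\big)\sum_{k\geq2}(f(k)-1)k^{-b}.
\end{align*}
So every $b\geq1$ with $\sum_{k\geq2}(f(k)-1)k^{-b}\leq1$ has the required property, and the infimum is attained by monotone convergence. For $f(n)=n^A$, this sufficient condition reads $\zeta(b-A)-\zeta(b)\leq1$, which gives the rough estimate $\beta(f)<A+1.73$.

\begin{theorem}\label{poly}
Let $f$ be admissible and bounded by a polynomial, and set $\beta=\beta(f)$. Then $n^{\beta-o(1)}\leq R_f(n)\leq n^\beta$. Consequently, $\mathcal B_f$ is $\chi$-bounded by $n^\beta$, and if $\theta(f)<1$, then
\[
n^{\beta+\log_2(1-\theta(f))-o(1)}\leq f^*(n)\leq n^\beta.
\]
\end{theorem}
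\begin{proof}
The function $x\mapsto\Phi(x,\beta)$ is convex on each interval $[\frac1{r+1},\frac1r]$, and so it is at most $1$ on all of $(0,\frac12]$. By (\ref{rec}) and induction, $R_f(n)\leq n^\beta\max_m\Phi(m/n,\beta)\leq n^\beta$.

If $\beta=1$, then the lower bound on $R_f$ follows from (\ref{step}). Otherwise, let $1\leq b<\beta$. There are integers $K\geq r\geq2$ such that $(1-1/r)^b+\sum_{k=2}^Kd_k\max\{r,k\}^{-b}>1$. So there is some $n_0\geq K$ such that for all $n>n_0$, the choice $m=\lfloor n/r\rfloor$ satisfies
\[
(n-m)^b+\sum_{k=2}^Kd_k\min\{m,\lfloor n/k\rfloor\}^b\geq n^b.
\]
By (\ref{rec}) and induction, $R_f(n)\geq(n/n_0)^b$ for all $n$. The remaining claims follow from Theorem \ref{upper} and Corollary \ref{gap}.
\end{proof}

\begin{cor}\label{basic}
A class closed under taking induced subgraphs has a polynomial $\chi$-bounding function if and only if there is a polynomial $P$ such that $\chi(G)\leq P(\omega(G))$ for every basic graph $G$ in the class.
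\end{cor}
\begin{proof}
If $P$ exists, then the class lies in $\mathcal B_f$ for $f(n)=n^A$ with $A$ large enough, and Theorem \ref{poly} applies. The converse is trivial.
\end{proof}

\begin{cor}\label{powers}
Let $A\geq3$ be an integer, let $f(n)=n^A$, and set $\eta_A=\log_2\frac{2^A-1}{2^A-6}=O(2^{-A})$. Then $n^{\beta(f)-\eta_A-o(1)}\leq f^*(n)\leq n^{\beta(f)}$.
\end{cor}
\begin{proof}
The ratio $(2k+1)/(k^A-1)$ decreases with $k$, and so $\theta(f)=5/(2^A-1)$. Now apply Theorem \ref{poly}.
\end{proof}

\subsection{Faster growth and exact formulas}

Given an admissible function $f$, set $S_f(0)=0$, and for $n\geq1$, set
\[
S_f(n)=1+\sum_{k=2}^n\big(f(k)-1\big).
\]
This is what (\ref{rec}) gives if the maximum is always attained at $m=1$.

\begin{theorem}\label{exact}
Let $f$ be ample, and let $a,b$ range over the integers greater than $1$.
\begin{itemize}
\item[(a)] If $f(a)f(b)\leq f(ab-a+1)$ for all $a,b$, then $f^*=R_f=S_f$.
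\item[(b)] If $4f(a)f(b)\leq f(\lceil3ab/4\rceil)$ for all $a,b$, then $f^*=R_f=S_f$.
\item[(c)] If $f(a)f(b)/f(\lceil3ab/4\rceil)\to0$ as $ab\to\infty$, then $f^*-S_f$ and $R_f-S_f$ are both eventually constant.
\end{itemize}
\end{theorem}
\begin{proof}
Write $R=R_f$ and $S=S_f$. By Proposition \ref{lossless} and Theorem \ref{upper}, $f^*-S$ is a non-decreasing sequence of non-negative integers, and $f^*-S\leq R-S$. So it suffices to prove the claims about $R$. For $1\leq m\leq n/2$, set $w_k=\min\{m,\lfloor n/k\rfloor\}$, and
\begin{align*}
U(n,m)&=\sum_{i=2}^m\big(f(i)-1\big)\big(f(\lfloor n/i\rfloor)-1\big),\\
T(n,m)&=\sum_{i=2}^m\big(f(n-i+1)-1\big)=S(n-1)-S(n-m).
\end{align*}
By (\ref{layers}),
\begin{equation}\label{Ssum}
\sum_{k=2}^nd_kS(w_k)=f(n)-1+U(n,m).
\end{equation}
Therefore,
\begin{equation}\label{super}
\text{if $U(n,m)\leq T(n,m)$, then}\quad S(n-m)+\sum_{k=2}^nd_kS(w_k)\leq S(n).
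\end{equation}
In particular, if $U(n,m)\leq T(n,m)$ for all $n$ and $m$, then $R\leq S$ by induction, and so $R=S$. In case (a), this inequality holds term by term (take $a=i$ and $b=\lfloor n/i\rfloor$).

For the other two cases, fix $n$, and suppose that $f(a)f(b)\leq\eta f(\lceil3ab/4\rceil)$ whenever $n/2\leq ab\leq n$. We claim that
\begin{equation}\label{key}
U(n,m)\leq4\eta\,T(n,m)\qquad\text{for }1\leq m\leq n/2.
\end{equation}
Indeed, set $y=f(\lceil3n/4\rceil)$. Since $n/2\leq i\lfloor n/i\rfloor\leq n$, each term of $U(n,m)$ is at most $\eta y$, and so $U(n,m)\leq(m-1)\eta y$. Since $\lfloor m/2\rfloor\leq n/4$, each of the first $\lfloor m/2\rfloor$ terms of $T(n,m)$ is at least $y-1\geq y/2$, and so $T(n,m)\geq(m-1)y/4$. This proves (\ref{key}), and (b) follows on taking $\eta=\frac14$.

In case (c), for every $\eta>0$, inequality (\ref{key}) holds for all large $n$. We use this twice. First, choose $n_0$ such that $U(n,m)\leq T(n,m)$ whenever $n>n_0$, and set $K=R(n_0)$. Then $R(n)\leq KS(n)$ for $n\leq n_0$, and hence for all $n$, by (\ref{rec}), (\ref{super}) and induction. As $R(1)=S(1)=1$, and $S(j)\geq2$ for $j\geq2$, it follows that $R(j)\leq1+2K(S(j)-1)$ for all $j\geq1$.

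Second, let $n$ be so large that $2KU(n,m)\leq T(n,m)$ for all $m$. Since $\sum_{k=2}^nd_k=f(n)-1$, we get from (\ref{Ssum}) and (\ref{step}) that
\begin{align*}
R(n-m)+\sum_{k=2}^nd_kR(w_k)&\leq R(n-m)+f(n)-1+2KU(n,m)\\
&\leq R(n-m)+f(n)-1+T(n,m)\\
&\leq R(n-1)+f(n)-1.
\end{align*}
Thus $R(n)=R(n-1)+f(n)-1$ for all large $n$, as required.
\end{proof}

\begin{cor}\label{examples}
If $f(n)=c^{n-1}$ for an integer $c\geq6$, then for all $n\geq1$,
\[
f^*(n)=\frac{c^n-1}{c-1}-n+1.
\]
If $f(1)=1$ and $f(n)=\lfloor\varepsilon n^A\rfloor$ for $n\geq2$, where $A\geq9$ and $6\cdot2^{-A}\leq\varepsilon\leq\frac15(\frac34)^A$, then $f^*=S_f$, and so $f^*(n)\sim\frac{\varepsilon}{A+1}n^{A+1}$.
\end{cor}
\begin{proof}
Both functions are at least $3n$ for $n\geq2$, and so they are ample. The first satisfies condition (a) of Theorem \ref{exact}, because $(ab-a)-(a+b-2)=(a-1)(b-2)\geq0$. The second satisfies condition (b): since $\lfloor x\rfloor\geq\frac45x$ for $x\geq6$, we have
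\[
4f(a)f(b)\leq4\varepsilon^2(ab)^A\leq\tfrac45\varepsilon(3ab/4)^A\leq f(\lceil3ab/4\rceil).\qedhere
\]
\end{proof}

The next theorem covers the usual superpolynomial rates of growth. It applies to every ample function of order $n^{\ln\ln n}$, $n^{\ln n}$, $2^{\sqrt n}$, $c^n$ (for any real $c>1$), $n!$ or $2^{2^n}$.

\begin{theorem}\label{convex}
Let $f$ be ample, and suppose that $\ln f(n)=\varphi(\ln n)+O(1)$ for a convex function $\varphi:[0,\infty)\to\mathbb R$ with $\varphi(x)/x\to\infty$. Then there is an integer $C$ such that for all sufficiently large $n$,
\[
f^*(n)=C+\sum_{k=2}^n\big(f(k)-1\big).
\]
\end{theorem}
\begin{proof}
We check condition (c) of Theorem \ref{exact}. By symmetry, let $a\geq b\geq2$, and set $x=\ln a$ and $y=\ln b$; then $x\to\infty$ as $ab\to\infty$. By convexity, the increment of $\varphi$ over an interval of length $x-\ln\frac43$ is no smaller when the interval starts at $y$ than when it starts at $\ln2$. Hence
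\[
\varphi(x+y-\ln\tfrac43)-\varphi(x)-\varphi(y)\geq\varphi(x+\ln\tfrac32)-\varphi(x)-\varphi(\ln2).
\]
By convexity again, the right-hand side is at least $\frac{\varphi(x)-\varphi(0)}x\ln\frac32-\varphi(\ln2)$, which tends to infinity. Since $\varphi$ is eventually increasing, it follows that $\ln f(\lceil3ab/4\rceil)-\ln f(a)-\ln f(b)\to\infty$.
\end{proof}

\section{Open Questions}\label{sec:questions}

Theorems \ref{sandwich} and \ref{exact} might suggest that $f^*=R_f$ for every ample function $f$. This is false, and so some error term in Theorem \ref{sandwich} is unavoidable.

\begin{prop}\label{notequal}
Let $f(1)=1$, $f(2)=a$, and $f(k)=\max\{a+1,2k+2\}$ for $k\geq3$. If the integer $a$ is large enough, then $f^*(16)<R_f(16)$.
\end{prop}
\begin{proof}
Write $R=R_f$ and $u_i=R(i)-R(i-1)$. By (\ref{rec}), we have $R(2j)\geq aR(j)$, and for large $a$ and $2\leq j\leq16$, we have $R(j)\leq R(j-1)+aR(\lfloor j/2\rfloor)$. So $R(j)=\Theta(a^{\lfloor\log_2j\rfloor})$ for $j\leq16$, as $a\to\infty$. In particular, $u_8=\Theta(a^3)$ and $R(15)=\Theta(a^3)$.

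Let $G\in\mathcal G_f^*$ with $\omega(G)\leq16$. We may assume that $G$ is connected and has at least two vertices. Then $G$ is obtained by substituting graphs $B_v\in\mathcal G_f^*$ for the vertices $v$ of a connected graph $F\in\mathcal G_f$ on at least two vertices. Set $w(v)=\omega(B_v)\leq15$ and $V_i=\{v\in V_F\mid w(v)\geq i\}$. By Theorem \ref{upper}, it suffices to give each $v$ at least $R(w(v))$ colors, with disjoint sets on adjacent vertices, using fewer than $R(16)$ colors.

For each $i\in[8]$, take $u_i$ palettes of size $f(\lfloor16/i\rfloor)$, all palettes being disjoint, and color $F[V_i]$ once from each of them. By (\ref{rec}) and (\ref{layers}) with $m=8$, this takes at most $R(16)$ colors, and every vertex of weight at most $8$ has enough. Now save one color by replacing one palette for $V_5$, of size $a+1$, with a palette of size $a$ for $V_6$. The vertices of weight $5$ are then one color short. Partition them into $a+1$ stable sets $I_1,\dots,I_{a+1}$. Each graph $F[V_8\cup I_j]$ is triangle-free, and so we may use $a+1$ of the palettes for $V_8$ to color these graphs instead. Finally, a vertex of weight greater than $8$ has no neighbor in $V_8$. It may therefore take all $a(u_8-a-1)=\Theta(a^4)$ colors of the other palettes for $V_8$, which is more than $R(15)$.
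\end{proof}

For a fixed power of $n$, Corollary \ref{powers} leaves a small gap that we have not been able to close.

\begin{question}
For $f(n)=n^A$, does $\log f^*(n)/\log n$ converge, and to what?
\end{question}

Our lower bounds say nothing about functions that are not ample, such as the one with $f(n)=2^n$ for $n\geq2$. Some condition on the small values is needed in Theorem \ref{convex}. Indeed, if $f(2)=2$, then no graph in $\mathcal G_f^*$ has an induced odd cycle of length at least five, and so $f^*$ is at most doubly exponential by a theorem of Scott and Seymour \cite{ss}, however fast $f$ grows.

\begin{question}
Does Theorem \ref{convex} hold for admissible functions with $f(n)\geq n+1$ for all $n\geq2$?
\end{question}

\end{document}
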